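\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,dsfont}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
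\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\Linf}{L^\infty}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Infinite orbits and ergodic quantum actions]{Infinite orbits of compact quantum groups and ergodic actions on injective von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Commer, Kasprzak, Skalski and So{\l}tan proved that a von Neumann algebra which has a finite-dimensional direct summand and carries an ergodic action of a compact quantum group is finite-dimensional. We show that for injective algebras with separable predual this is the only obstruction: one second countable compact quantum group acts ergodically on all of those which are finite-dimensional or have no finite-dimensional summand. This disproves the expectation of these authors that orbits on direct sums of factors are finite, and it determines exactly which families of injective factors with separable preduals form an orbit. We also extend their theorem to arbitrary actions and to summands of finite index. In particular, every orbit is countable and its size is bounded by the index of any of its members.
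\end{abstract}

\maketitle

\section{Introduction}

The orbits of a compact group acting continuously on a discrete set are finite. The quantum version of this fact was taken up by De Commer, Kasprzak, Skalski and So{\l}tan in \cite{DKSS}, as the basis of their extension of Clifford theory; for related results on classical spaces see \cite{Hua}. Their main theorem (\cite[Theorem 3.4]{DKSS}) states that if a compact quantum group acts ergodically on $M_n(\CC)\oplus\sN$, then $\sN$ is finite-dimensional. They define orbits for an action on any direct sum of factors, and deduce that orbits are finite when all the factors are matrix algebras. Just before \cite[Theorem 4.6]{DKSS} they formulate the expectation that orbits are finite for arbitrary factors, and leave this open.

Behind this lies the question of which von Neumann algebras admit ergodic actions at all. A classical compact group can act ergodically only on a finite injective algebra (\cite{HLS}). For quantum groups, Wang found ergodic actions on the hyperfinite $\mathrm{II}_1$ factor and on Powers factors (\cite{Wan}). Krajczok and So{\l}tan realized the injective factors of type $\mathrm{III}_\lambda$ with $0<\lambda\leq1$, and uncountably many of type $\mathrm{III}_0$, as algebras $\Linf(\GG)$ (\cite{KS}).

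We answer the question completely in the injective case. \emph{An injective von Neumann algebra with separable predual admits an ergodic action of a compact quantum group if and only if it is finite-dimensional or has no finite-dimensional direct summand}, and a single second countable quantum group acts ergodically on all these algebras. Thus every countable family of infinite-dimensional injective factors with separable preduals is an orbit, whatever the types of its members, and the expectation from \cite{DKSS} is false. What does hold for arbitrary factors is that orbits are countable, and that one member of finite index over the fixed point algebra makes the whole orbit finite.

Our actions come from towers of finite-dimensional algebras in which each step has scalar index. Banica showed that the quantum symmetries of such towers with one or two steps are governed by the Temperley--Lieb and Fuss--Catalan categories (\cite{Ban99,Ban02}, see also \cite{BJ}). We extend his construction, using the weighted graphs of De Commer and Yamashita (\cite{DY}) in the many-colored form studied in \cite{FH}. The main new point is that the scalar index condition, although it looks rigid, places no restriction on a properly infinite limit algebra. It can be enforced by adding edges of very small weight to a Bratteli diagram, and this does not change the limit.

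The paper is arranged as follows. Section \ref{prelim} fixes notation and recalls the algebras of weighted Bratteli diagrams. In Section \ref{index} we prove that the index is constant along orbits (Theorem \ref{thm:index}), which gives a short proof of a quantitative form of \cite[Theorem 3.4]{DKSS}. Section \ref{construction} constructs the quantum group and its actions. Section \ref{realization} identifies the algebras on which it acts and ends with the main result (Theorem \ref{main}). In Section \ref{applications} we classify orbits of injective factors (Theorem \ref{orbits}), give an elementary infinite orbit for a compact matrix quantum group, and show that injectivity cannot be omitted.

\section{Notation and preliminaries}\label{prelim}

All von Neumann algebras are non-zero, $\prod$ denotes their direct sum, and $\sR$ is the hyperfinite $\mathrm{II}_1$ factor. For a compact quantum group $\GG$ we write $\Delta$ for the coproduct, $h$ for the Haar state, which is faithful on $\Linf(\GG)$, and $\Pol(\GG)$ for the Hopf $*$-algebra of matrix coefficients. We call $\GG$ \emph{second countable} if it has countably many classes of irreducible representations. It is of \emph{Kac type} if $h$ is a trace or, equivalently, if the antipode is involutive. Our general reference is \cite{NT}.

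An \emph{action} of $\GG$ on $\sM$ is an injective normal unital $*$-homomorphism $\alpha:\sM\to\sM\vtens\Linf(\GG)$ with $(\alpha\tens\id)\alpha=(\id\tens\Delta)\alpha$. The map $E=(\id\tens h)\alpha$ is a faithful normal conditional expectation onto the fixed point algebra $\sM^\alpha$. Invariance of $h$ gives
\begin{equation}\label{Einv}
(E\tens\id)\alpha(x)=E(x)\tens\I=\alpha\bigl(E(x)\bigr),\qquad x\in\sM.
\end{equation}
The action is \emph{ergodic} if $\sM^\alpha=\CC\I$. In that case $E$ is a state, the \emph{invariant state}.

Suppose that $\sM=\prod_{i\in\Ind}\sM_i$, where each $\sM_i$ is a factor with unit $p_i$. The condition $(p_j\tens\I)\alpha(p_i)\neq0$ defines an equivalence relation on $\Ind$, whose classes are the \emph{orbits}. For each orbit $A$ the projection $p_A=\sum_{i\in A}p_i$ lies in $\sM^\alpha$ (\cite[Theorem 4.4]{DKSS}). In particular an ergodic action has one orbit.

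We use Woronowicz's Tannaka--Krein theorem (\cite{Wor}, \cite[Theorem 2.3.2]{NT}) in the following form. Let $(\sH_a)$ be finite-dimensional Hilbert spaces indexed by a monoid with unit $o$, such that $\sH_o=\CC$ and $\sH_{ab}=\sH_a\tens\sH_b$. Let $\cC(a,b)\subset\B(\sH_a,\sH_b)$ be subspaces containing the identity maps and closed under composition, adjoints and tensor products. Assume that for every $a$ there are $\bar a$ and elements of $\cC(o,a\bar a)$ and $\cC(o,\bar aa)$ solving the conjugate equations. Then there is a compact quantum group $\GG$ with unitary representations $U^a$ on $\sH_a$ such that $U^{ab}=U^a_{13}U^b_{23}$, the coefficients of the $U^a$ span $\Pol(\GG)$, and $\cC(a,b)$ is exactly the space of intertwiners from $U^a$ to $U^b$.

By a \emph{diagram} $D$ we mean a Bratteli diagram with transition probabilities. It consists of finite sets of vertices $\cV_n$ ($n\geq0$), where $\cV_0$ contains only the root, finite sets of edges $\cE_n$ ($n\geq1$), surjections $s:\cE_n\to\cV_{n-1}$ and $r:\cE_n\to\cV_n$, and \emph{weights} $w(e)>0$ such that $\sum_{s(e)=u}w(e)=1$ for every vertex $u$. The weight of a path is the product of the weights of its edges. An \emph{initial segment} of $D$ is its part up to some level.

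Let $\sB_n(D)$ be the finite-dimensional $\mathrm{C}^*$-algebra with matrix units $f_{\gamma,\delta}$, where $\gamma$ and $\delta$ are paths from the root to a common vertex of $\cV_n$. It is embedded in $\sB_{n+1}(D)$ by
\[
f_{\gamma,\delta}=\sum_{s(e)=r(\gamma)}f_{\gamma e,\delta e}.
\]
On $\sB(D)=\bigcup_n\sB_n(D)$ there is a state $\varphi_D$ with $\varphi_D(f_{\gamma,\gamma})=w(\gamma)$ and $\varphi_D(f_{\gamma,\delta})=0$ for $\gamma\neq\delta$. We denote by $\sM(D)$ the weak closure of $\sB(D)$ in the GNS representation. This is the von Neumann algebra of the tail equivalence relation of $D$ with its Markov measure, and $\varphi_D$ extends to a faithful normal state on it (see \cite{Con75,CW} and the exposition in \cite[Section 3]{Ren}).

\begin{lemma}\label{recognition}
Let $\theta:\sB(D)\to\sN$ be a unital $*$-homomorphism with $\sigma$-weakly dense range, and let $\psi$ be a faithful normal positive functional on $\sN$. If $c\varphi_D\leq\psi\circ\theta\leq c^{-1}\varphi_D$ for some $c>0$, then $\sN\cong\sM(D)$. In particular, for every diagram $D$ there is a diagram $D'$ with rational weights such that $\sM(D')\cong\sM(D)$.
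\end{lemma}

\begin{proof}
The map $\theta$ induces a bounded invertible operator between the GNS spaces of $\varphi_D$ and $\psi$, which intertwines the two representations of $\sB(D)$. Its unitary part conjugates $\sM(D)$ onto $\sN$.

For the last claim choose rational transition probabilities $w'$ on the same graph with $|\log w'(e)-\log w(e)|\leq2^{-n}$ for $e\in\cE_n$. On each $\sB_n(D)$ both states have diagonal densities, and the ratio of these lies between $1/3$ and $3$. So the first part applies.
\end{proof}

\section{Actions with a direct summand of finite index}\label{index}

This section contains the finiteness results. Throughout, $\alpha$ is an arbitrary action of a compact quantum group $\GG$ on a von Neumann algebra $\sM$. For a non-zero central projection $z\in\sM$ let $\tilde z\in\sM^\alpha$ be the support of $E(z)$, and consider the $*$-homomorphism $\alpha_z(x)=(z\tens\I)\alpha(x)$.

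\begin{lemma}\label{hull}
The projection $\tilde z$ is central in $\sM$, dominates $z$, and $\ker\alpha_z=(\I-\tilde z)\sM$.
\end{lemma}

\begin{proof}
As $z$ commutes with $\sM^\alpha$, the element $E(z)$ is central in $\sM^\alpha$. Since $h$ and $E$ are faithful, for $x\in\sM$ we have
\[
\alpha_z(x)=0\iff zE(x^*x)=0\iff E(z)E(x^*x)=0\iff E(\tilde zx^*x\tilde z)=0\iff x\tilde z=0.
\]
Thus $\sM(\I-\tilde z)$ is a two-sided ideal, so $\tilde z$ is central. Finally $z(\I-\tilde z)\tens\I=\alpha_z(\I-\tilde z)=0$.
\end{proof}

If $\sM$ is a direct sum of factors, the lemma shows that $\tilde p_i=p_A$, where $A$ is the orbit of $i$. The next definition is a local form of the Pimsner--Popa index (\cite{PP}).

\begin{definition}
The \emph{index} $\ind(z)$ is the least $c>0$ for which the map $x\mapsto czE(x)-x$ is completely positive on $z\sM$. If there is no such $c$, we put $\ind(z)=\infty$.
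\end{definition}

\begin{theorem}\label{thm:index}
For every non-zero central projection $z\in\sM$ we have $\ind(\tilde z)=\ind(z)$.
\end{theorem}

\begin{proof}
Compression by $z$ gives $\ind(z)\leq\ind(\tilde z)$. Assume that $c=\ind(z)$ is finite, and take a positive $x\in\tilde z\sM$. Then $\alpha_z(x)$ is a positive element of $z\sM\vtens\Linf(\GG)$ dominated by $\alpha(x)$. Complete positivity and \eqref{Einv} yield
\[
\alpha_z(x)\leq c(z\tens\I)(E\tens\id)\alpha_z(x)\leq c(z\tens\I)(E\tens\id)\alpha(x)=c\,\alpha_z\bigl(E(x)\bigr).
\]
Both $x$ and $E(x)$ belong to $\tilde z\sM$, on which $\alpha_z$ is injective. Hence $x\leq cE(x)$. The same argument applies to the action $\id\tens\alpha$ on $M_k(\CC)\tens\sM$ for every $k$, so $\ind(\tilde z)\leq c$.
\end{proof}

The first consequence is \cite[Theorem 3.4]{DKSS}, with an explicit bound.

\begin{corollary}\label{bound}
Let $\alpha$ be ergodic, let $M_n(\CC)$ be a direct summand of $\sM$, and let $\Tr(\rho\,\cdot\,)$ be the restriction of the invariant state to this summand. Then $\dim\sM\leq\Tr(\rho^{-1})$, with equality if and only if the invariant state is a trace.
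\end{corollary}

\begin{proof}
Let $z$ be the unit of the summand. The Choi matrix of $x\mapsto c\Tr(\rho x)\I-x$ is $c\rho^{\top}\tens\I-|\Omega\rangle\langle\Omega|$, where $\Omega=\sum_ke_k\tens e_k$. It is positive exactly when $c\geq\Tr(\rho^{-1})$. As $\tilde z=\I$, we obtain $\ind(\I)=\ind(z)=\Tr(\rho^{-1})$. Therefore the invariant state is at least $1/\Tr(\rho^{-1})$ on every non-zero projection, which forces $\sM$ to be finite-dimensional.

Write $\sM=\prod_jM_{n_j}(\CC)$, with densities $\rho_j$. The above applies to each summand, so $\Tr(\rho_j^{-1})=\ind(\I)$ for all $j$. It remains to sum the Cauchy--Schwarz inequalities $n_j^2\leq\Tr(\rho_j)\Tr(\rho_j^{-1})$, which are equalities precisely when the $\rho_j$ are scalar.
\end{proof}

\begin{corollary}\label{finiteorbit}
Let $\sM=\prod_{i\in\Ind}\sM_i$ be a direct sum of factors, let $A$ be an orbit and let $i\in A$. Then
\begin{enumerate}
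\item $A$ is at most countable,
\item if $\ind(p_i)<\infty$, then $|A|\leq\ind(p_i)$,
\item if $\sM_i$ is finite-dimensional, then so is $\prod_{j\in A}\sM_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Restricting the action, we may assume that $p_A=\I$. Then each $E(p_j)$ has support $\I$, and $\sum_jE(p_j)=\I$. Any normal state on $\sM^\alpha$ is strictly positive on every term of this sum, which proves (1).

For $y\in\sM^\alpha$ we have $\alpha_{p_j}(y)=p_jy\tens\I$, so by Lemma \ref{hull} the homomorphism $y\mapsto p_jy$ is injective on $\sM^\alpha$. If $c=\ind(p_i)$ is finite, Theorem \ref{thm:index} gives $p_j\leq cE(p_j)$. Hence $p_j\bigl(cE(p_j)-\I\bigr)\geq0$, and so $cE(p_j)\geq\I$. Summing over $j$ proves (2).

In case (3) the algebra $\sM^\alpha$ embeds in $\sM_i$, and $\sM_i$ is a finite-dimensional Hilbert $\sM^\alpha$-module with inner product $E(x^*y)$. It therefore has a finite frame $(b_k)$, meaning that $x=\sum_kb_kE(b_k^*x)$ for $x\in\sM_i$. With $c=\|\sum_kb_kb_k^*\|$ we get
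\[
x^*x\leq c\,p_i\sum_kE(x^*b_k)E(b_k^*x)=c\,p_iE(x^*x),
\]
and likewise for matrices over $\sM_i$. Thus $\ind(\I)=\ind(p_i)\leq c$. Choose a state $\tau$ on $\sM^\alpha$ and $c'>0$ with $y\leq c'\tau(y)\I$ for all positive $y\in\sM^\alpha$. The state $\tau\circ E$ is then at least $1/(cc')$ on every non-zero projection of $\sM$, so $\sM$ is finite-dimensional.
\end{proof}

The bound in (2) is attained by any transitive action of a finite group on a finite set. Theorem \ref{orbits} will show that (1) is also optimal.

\section{Ergodic actions associated with balanced diagrams}\label{construction}

We now construct a compact quantum group which acts ergodically on $\sM(D)$ for all diagrams $D$ of the following kind.

\begin{definition}
A diagram is \emph{balanced}, with \emph{indices} $(\lambda_n)_{n\geq1}$, if
\[
\sum_{r(e)=v}w(e)^{-1}=\lambda_n,\qquad n\geq1,\ v\in\cV_n.
\]
It is \emph{admissible} if it is balanced and its weights are algebraic numbers. It is \emph{tracial} if the weight of a path starting at the root depends only on its endpoint.
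\end{definition}

The arithmetic condition serves only to make the quantum group second countable.

\subsection{The quantum group}

Label the vertices and edges at each level of a diagram by consecutive positive integers. The initial segments of admissible diagrams then form a countable tree $\cT$. Its root $o$ is the segment of height $0$, and each $t\neq o$ is adjacent to the segment $t^-$ obtained by deleting its top level. Write $\cV_t$, $\cE_t$ and $\lambda_t$ for the vertices, edges and index of the top level of $t$.

Form a graph with vertex set $\bigsqcup_t\cV_t$. Each $e\in\cE_t$ gives an oriented edge from $s(e)\in\cV_{t^-}$ to $r(e)\in\cV_t$, and an opposite edge $\bar e$ of weight $w(\bar e)=w(e)^{-1}$. We put $\bar{\bar e}=e$. If $t,t'$ are adjacent and $v\in\cV_t$, then the total weight of the edges from $v$ to $\cV_{t'}$ is
\begin{equation}\label{loop}
d(t,t')=\begin{cases}1&\text{if }t=(t')^-,\\ \lambda_t&\text{if }t'=t^-.\end{cases}
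\end{equation}
The balancing condition is what makes this number independent of $v$.

Consider the monoid of walks $a=(t_0,\dots,t_k)$ in $\cT$ with $t_0=t_k=o$, under concatenation. We denote the walk of length $0$ by $o$. Let $\sH_a$ be the Hilbert space whose orthonormal basis consists of the paths $e_1\cdots e_k$ whose $i$-th vertex lies in $\cV_{t_i}$ for $0\leq i\leq k$. Since $\cV_o$ is one point, $\sH_o=\CC$ and $\sH_{ab}=\sH_a\tens\sH_b$.

Given $0\leq i\leq k$ and a neighbor $t'$ of $t_i$, let $a'=(t_0,\dots,t_i,t',t_i,\dots,t_k)$. The corresponding \emph{cup} is the operator $\sH_a\to\sH_{a'}$ defined by
\[
e_1\cdots e_k\longmapsto\sum_ew(e)^{1/2}\,e_1\cdots e_i\,e\,\bar e\,e_{i+1}\cdots e_k,
\]
where $e$ runs over the edges from the $i$-th vertex of the path to $\cV_{t'}$. The adjoint of a cup is a \emph{cap}. It acts on two consecutive positions. If these hold a pair $e\bar e$, it deletes the pair and multiplies by $w(e)^{1/2}$; otherwise it gives $0$.

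\begin{lemma}\label{cups}
Every product of cups and caps with domain $\sH_o$ is a scalar multiple of a product of cups.
\end{lemma}

\begin{proof}
Consider a cup followed by a cap. If the cap acts on both inserted positions, the composition is $d(t_i,t')\,\id$ by \eqref{loop}. If it acts on exactly one of them, only one term of the sum survives, namely $e=\bar e_i$ or $e=e_{i+1}$. This term is the original path with coefficient $w(e)^{1/2}w(\bar e)^{1/2}=1$, so the composition is the identity. If the cap acts on neither inserted position, the two operations can be performed in the opposite order.

So a cap applied to a product of cups can be moved to the right until it cancels one of them. It must do so, because no cap has domain $\sH_o$. The lemma follows by induction on the length of the product.
\end{proof}

Let $\cC(a,b)$ be the span of all products of cups and caps mapping $\sH_a$ to $\sH_b$, including the empty product if $a=b$. These spaces are closed under composition, adjoints and tensor products. If $\bar a$ is the reversed walk, then
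\[
R_a=\sum_\gamma w(\gamma)^{1/2}\,\gamma\tens\bar\gamma\in\sH_a\tens\sH_{\bar a},
\]
where $\gamma$ runs over the basis of $\sH_a$, is a product of nested cups. The pair $R_a$, $R_{\bar a}$ solves the conjugate equations because $w(\gamma)w(\bar\gamma)=1$. The Tannaka--Krein theorem thus provides a compact quantum group, which we denote by $\FF$. It is second countable, since there are countably many walks.

Applying the same construction to the subtree of initial segments of tracial admissible diagrams gives a second countable compact quantum group $\FF_0$. In this case assign to each vertex $v$ the common weight $m(v)$ of the upward paths from the root to $v$. Every oriented edge from $u$ to $v$ has weight $m(v)/m(u)$, so closed paths have weight $1$ and $R_a=\sum_\gamma\gamma\tens\bar\gamma$. Invariance of this vector means that $U^{\bar a}_{\bar\gamma,\bar\delta}=(U^a_{\gamma,\delta})^*$. As $U^a$ and $U^{\bar a}$ are both unitary, the antipode is involutive. Hence $\FF_0$ is of Kac type.

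\subsection{The actions}

\begin{theorem}\label{action}
For every admissible diagram $D$ there is an ergodic action of $\FF$ on $\sM(D)$ with invariant state $\varphi_D$. If $D$ is also tracial, the same holds for $\FF_0$.
\end{theorem}

\begin{proof}
The argument is the same for both quantum groups. Write $\sB_n=\sB_n(D)$ and $\varphi=\varphi_D$. Let $t_n$ be the initial segment of $D$ of height $n$, and put
\[
a_n=(t_0,t_1,\dots,t_n,\dots,t_1,t_0).
\]
Equip $\sB_n$ with the scalar product $\varphi(x^*y)$. Then $f_{\gamma,\delta}\mapsto w(\delta)^{1/2}\gamma\bar\delta$ is a unitary from $\sB_n$ onto $\sH_{a_n}$, and we identify these spaces.

The inclusion $\sB_n\subset\sB_{n+1}$ becomes the cup at the middle of $a_n$. The product of $n$ nested caps at the middle of $a_na_n$ sends $\gamma\bar\delta\tens\gamma'\bar\delta'$ to $w(\delta)^{-1/2}\gamma\bar\delta'$ if $\delta=\gamma'$, and to $0$ otherwise. This is the multiplication of $\sB_n$. Hence the inclusions, the multiplications and the units are intertwiners, and so is $\varphi|_{\sB_n}$, the adjoint of the unit.

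The walk $a_n$ turns back only at its middle. Therefore the only product of cups from $\sH_o$ to $\sH_{a_n}$ is the one which gives the inclusion $\sB_0\subset\sB_n$. By Lemma \ref{cups}, the invariant vectors of $U^{a_n}$ are the multiples of $\I$.

For $x\in\sB_n$ set $\alpha(x)=U^{a_n}(x\tens\I)\in\sB_n\tens\Pol(\FF)$, regarding $x$ as a vector. By the above, this defines a unital multiplicative map $\sB(D)\to\sB(D)\tens\Pol(\FF)$ satisfying
\begin{equation}\label{props}
(\alpha\tens\id)\alpha=(\id\tens\Delta)\alpha,\qquad(\varphi\tens\id)\alpha=\varphi(\cdot)\I,\qquad(\id\tens h)\alpha=\varphi(\cdot)\I.
\end{equation}
The last identity holds because $(\id\tens h)U^{a_n}$ is the projection onto the invariant vectors.

We check that $\alpha$ preserves adjoints, as in \cite{Ban99}. For $x,y\in\sB_n$, unitarity of $U^{a_n}$ and \eqref{props} give
\[
(\varphi\tens\id)\bigl(\alpha(x)^*\alpha(y)\bigr)=\varphi(x^*y)\I=(\varphi\tens\id)\bigl(\alpha(x^*)\alpha(y)\bigr).
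\]
Since $U^{a_n}$ is invertible, the elements $\alpha(y)(\I\tens b)$ with $b\in\Pol(\FF)$ span $\sB_n\tens\Pol(\FF)$. So $g=\alpha(x)^*-\alpha(x^*)$ satisfies $(\varphi\tens h)(gg^*)=0$, and $g=0$.

Finally, the $U^{a_n}$ are compatible with the inclusions, so they define a unitary $U$ on the tensor product of the GNS spaces of $\varphi$ and $h$. Multiplicativity of $\alpha$ gives $U(x\tens\I)U^*=\alpha(x)$ for $x\in\sB(D)$, now regarding $x$ as an operator. Thus $\alpha$ extends to an injective normal $*$-homomorphism $\sM(D)\to\sM(D)\vtens\Linf(\FF)$. The identities \eqref{props} extend by normality, and they show that $\alpha$ is an ergodic action with invariant state $\varphi$.
\end{proof}

\section{Balanced diagrams for injective von Neumann algebras}\label{realization}

In this section we find admissible diagrams for injective algebras. We treat the properly infinite and finite cases separately, keeping enough freedom in the indices to combine them afterwards.

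The following known results will be used, all for algebras with separable predual.
\begin{enumerate}
\item[(a)] Almost every factor in the central decomposition of an injective algebra is injective (\cite[Section 6]{Con76}).
\item[(b)] An injective algebra of type $\mathrm{II}_1$ with center $\mathsf{Z}$ is isomorphic to $\sR\vtens\mathsf{Z}$ (\cite{Con76}, \cite[Chapter XVI]{Tak}).
\item[(c)] A properly infinite injective factor not of type $\mathrm{III}_0$ is an infinite tensor product of matrix algebras with faithful states. An injective factor of type $\mathrm{III}_0$ is the Krieger factor of an ergodic nonsingular transformation (\cite{Con76,Haa}).
\item[(d)] Every ergodic nonsingular transformation of type $\mathrm{III}$ is orbit equivalent to a Markov odometer. That is, its orbit relation is isomorphic to the tail equivalence relation of a diagram with its Markov measure (\cite{DH}).
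\end{enumerate}

\subsection{Properly infinite algebras}

The first step does not involve balancing and is probably known to experts (cf.~\cite{Con75,CW}). We include the reduction to the case of factors.

\begin{lemma}\label{model}
Every properly infinite injective von Neumann algebra $\sM$ with separable predual is isomorphic to $\sM(D)$ for a diagram $D$ with rational weights.
\end{lemma}

\begin{proof}
By Lemma \ref{recognition}, rationality can always be arranged at the end. An infinite tensor product of matrix algebras with faithful states is the algebra of a diagram with one vertex at each level. So for factors the claim follows from (c) and (d).

In general, write $\sM=\int^\oplus_X\sM_x\,d\nu(x)$ over a standard probability space, with each $\sM_x$ a properly infinite injective factor. Let $\cD$ be the set of labeled diagrams with rational weights. It is the space of branches of a countable tree, hence a Polish space. The algebras $\sM(D)$ form a Borel field over $\cD$, generated by the matrix units of the initial segments. After amplifying by $\ell^2$ and trivializing the fields of Hilbert spaces, all the algebras $\sM_x$ and $\sM(D)$ act on one Hilbert space, and isomorphisms between them are spatial. The triples $(x,D,u)$ with $u$ unitary and $u\sM_xu^*=\sM(D)$ form a Borel set (for the Effros Borel structure see \cite[Section IV.8]{Tak}). By the case of factors, this set projects onto $X$. The Jankov--von Neumann theorem (\cite[Theorem 18.1]{Kec}) provides a measurable section $x\mapsto(D_x,u_x)$. Hence we may assume that
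\[
\sM=\int^\oplus_X\sM(D_x)\,d\nu(x).
\]

Enumerate the initial segments of elements of $\cD$ as $\sigma_1,\sigma_2,\dots$, and let $X_\sigma$ be the set of $x$ such that $D_x$ begins with $\sigma$. Working modulo null sets, choose successively finer finite partitions $\cP_0=\{X\},\cP_1,\dots$ into sets of positive measure. We require that they generate the measure algebra, and that $X_{\sigma_1},\dots,X_{\sigma_n}$ be unions of members of $\cP_n$. For $Y\in\cP_n$ let $\sigma(n,Y)$ be the longest $\sigma_j$ with $j\leq n$ and $Y\subset X_{\sigma_j}$, or the segment of height $0$ if there is none. If $Y'\in\cP_{n+1}$ is contained in $Y$, then $\sigma(n+1,Y')$ extends $\sigma(n,Y)$.

Define a diagram $D$ as follows. Its vertices at level $n$ are the pairs $(Y,v)$, where $Y\in\cP_n$ and $v$ is a top vertex of $\sigma(n,Y)$. For $Y'\subset Y$, the edges from $(Y,v)$ to $(Y',v')$ are the paths $\eta$ from $v$ to $v'$ in $\sigma(n+1,Y')$, with the empty path allowed. Such an edge has weight $w(\eta)\nu(Y')/\nu(Y)$.

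Paths from the root to $(Y,v)$ correspond to paths $\gamma$ from the root to $v$ in $\sigma(n,Y)$, and have weight $\nu(Y)w(\gamma)$. Consequently
\[
\theta\bigl(f_{(Y,\gamma),(Y,\delta)}\bigr)=\I_Yf_{\gamma,\delta}
\]
defines a unital $*$-homomorphism $\sB(D)\to\sM$, which pulls $\int\varphi_{D_x}\,d\nu(x)$ back to $\varphi_D$. Its range contains every $\I_Y$, and every field $\I_{X_\sigma}f_{\gamma,\delta}$ where $f_{\gamma,\delta}$ is a matrix unit of $\sigma$. These elements generate $\sM$, so Lemma \ref{recognition} applies.
\end{proof}

\begin{proposition}\label{infinite}
Let $\sM$ be a properly infinite injective von Neumann algebra with separable predual. There are constants $c_n$ such that, for any integers $\lambda_n\geq c_n$, the algebra $\sM$ is isomorphic to $\sM(D')$ for an admissible diagram $D'$ with indices $(\lambda_n)$.
\end{proposition}

\begin{proof}
Take $D$ as in Lemma \ref{model}. Put $\varepsilon_n=2^{-n}$ and, for $v\in\cV_n$,
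\[
a_n=\frac{\varepsilon_n}{|\cV_n|},\qquad
b_v=\frac{1}{|\cV_{n-1}|}\biggl(\lambda_n-\frac{1}{1-\varepsilon_n}\sum_{r(e)=v}w(e)^{-1}\biggr).
\]
Choose $c_n$ so large that $\lambda_n\geq c_n$ implies $a_nb_v\geq4$ for all $v\in\cV_n$. The polynomial $T^2-a_nT+a_n/b_v$ has rational coefficients and two positive roots $x_v,y_v$, possibly equal. They satisfy
\[
x_v+y_v=a_n,\qquad x_v^{-1}+y_v^{-1}=b_v.
\]

The diagram $D'$ has the same vertices as $D$. It contains the edges of $D$, which we call \emph{old}, with the weights at level $n$ multiplied by $1-\varepsilon_n$. In addition, each $u\in\cV_{n-1}$ is joined to each $v\in\cV_n$ by two new edges, of weights $x_v$ and $y_v$. The weights leaving $u$ add up to $1-\varepsilon_n+|\cV_n|a_n=1$. The inverse weights entering $v$ add up to $\lambda_n$, by the definition of $b_v$. So $D'$ is admissible and has the required indices.

Let $\sN=\sM(D')$. For $m\geq n$ let $q_{n,m}$ be the sum of the projections $f_{\gamma,\gamma}$ over the paths $\gamma$ of length $m$ whose edges at levels $n+1,\dots,m$ are old. As $m\to\infty$ these projections decrease to a projection $q_n\in\sN$ commuting with $\sB_n(D')$. We have $q_0=q_{0,n}q_n$ and $q_n\leq q_{n+1}$. Moreover
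\begin{equation}\label{kappa}
\varphi_{D'}(xq_n)=\kappa_n\varphi_{D'}(x)\quad\text{for }x\in\sB_n(D'),\qquad\text{where }\kappa_n=\prod_{m>n}(1-\varepsilon_m)>0.
\end{equation}
Since $\kappa_n\to1$, the projections $q_n$ increase to $\I$.

For any path $\gamma$ of length $n$ there is an old path $\delta$ with the same endpoint. The partial isometry $f_{\gamma,\delta}q_n$ shows that $f_{\gamma,\gamma}q_n$ is equivalent to $f_{\delta,\delta}q_n\leq q_0$. Thus the central support of $q_0$ dominates every $q_n$, and so equals $\I$.

For old paths $\gamma,\delta$ of length $n$ with a common endpoint put $\theta(f_{\gamma,\delta})=f_{\gamma,\delta}q_n$. This is consistent with the inclusions, because
\[
f_{\gamma,\delta}q_n=\sum_{e\text{ old}}f_{\gamma e,\delta e}\,q_{n+1}.
\]
We obtain a unital $*$-homomorphism $\theta:\sB(D)\to q_0\sN q_0$. For arbitrary paths, $q_0f_{\gamma,\delta}q_0$ equals $f_{\gamma,\delta}q_n$ if both are old, and is $0$ otherwise. Hence the range of $\theta$ is $q_0\sB(D')q_0$, which is dense. By \eqref{kappa} we have $\varphi_{D'}\circ\theta=\kappa_0\varphi_D$, so Lemma \ref{recognition} gives $q_0\sN q_0\cong\sM$.

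It follows that $q_0$ is a properly infinite projection with central support $\I$ in the $\sigma$-finite algebra $\sN$. Such a projection is equivalent to $\I$ (\cite[Theorem 6.3.4]{KR}). Therefore $\sN\cong\sM$.
\end{proof}

\subsection{Finite algebras}

The last proof always produces a properly infinite algebra, so the finite case needs explicit diagrams.

\begin{proposition}\label{finite}
Let $S\subset\NN$ be non-empty and let $(k_n)$ be a sequence with range $S$. Let $\lambda_n=l_n^2$, where $l_n$ is a positive multiple of $10k_n$. Then each of the algebras
\[
\sR,\qquad\sR\vtens\Linf[0,1],\qquad\prod_{\NN}\sR,\qquad\prod_{k\in S}M_k(\CC)\tens\Linf[0,1]
\]
is isomorphic to $\sM(D)$ for a tracial admissible diagram $D$ with indices $(\lambda_n)$.
\end{proposition}

\begin{proof}
Let $C=\prod_jM_{m_j}(\CC)$ have finite dimension $\lambda$. By \emph{attaching} $C$ to a vertex $u$ we mean creating a new vertex $v_j$ for each $j$, and joining $u$ to $v_j$ by $m_j$ edges of weight $m_j/\lambda$. The weights leaving $u$ add up to $1$, and the inverse weights entering $v_j$ add up to $\lambda$. The effect is to tensor the matrix block at $u$ with $C$, equipped with the trace $\sum_j(m_j/\lambda)\Tr_j$. All tensor products below are taken with respect to these traces.

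If for each $n$ we attach an algebra of dimension $\lambda_n$ to every vertex of level $n-1$, we obtain a tracial admissible diagram with indices $(\lambda_n)$. Every vertex other than the root has a unique predecessor, so central projections of $\sB_n(D)$ are central in $\sM(D)$.

Attaching the same algebra $C_n$ to all vertices of level $n-1$ gives $\sM(D)=\bigotimes_nC_n$. The choices $C_n=M_{l_n}(\CC)$ and $C_n=M_2(\CC)\tens\CC^{\lambda_n/4}$ produce the first two algebras.

For the other two we call some vertices \emph{active}, starting with the root. To an active vertex of level $n-1$ we attach $C_n'\oplus C_n''$, and the new vertices coming from $C_n'$ are active. To any other vertex of level $n-1$ we attach an algebra $F_n$, and none of the new vertices is active. We use the following data, in the two respective cases:
\[
\begin{array}{lll}
C_n'=M_{3l_n/5}(\CC),\quad&C_n''=M_{4l_n/5}(\CC),&F_n=M_{l_n}(\CC);\\[3pt]
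C_n'=\CC^{\lambda_n/2},&C_n''=M_{k_n}(\CC)\tens\CC^{\lambda_n/(2k_n^2)},\quad&F_n=\CC^{\lambda_n}.
\end{array}
\]
Let $z_n$ be the central projection corresponding to the vertices of level $n$ which come from a copy of $C_n''$. These projections are pairwise orthogonal. The trace of $\I-z_1-\dots-z_n$ is $(9/25)^n$ in the first case and $2^{-n}$ in the second, so $\sum_nz_n=\I$. Moreover
\[
z_n\sM(D)\cong C_1'\tens\dots\tens C_{n-1}'\tens C_n''\tens\bigotimes_{m>n}F_m.
\]
This is $\sR$ in the first case and $M_{k_n}(\CC)\tens\Linf[0,1]$ in the second. A countable direct sum of copies of $\Linf[0,1]$ is isomorphic to $\Linf[0,1]$, so repetitions in $(k_n)$ do not matter.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{main}
Let $\FF$ and $\FF_0$ be the second countable compact quantum groups of Section \ref{construction}. For an injective von Neumann algebra $\sM$ with separable predual the following are equivalent:
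\begin{enumerate}
\item some compact quantum group acts ergodically on $\sM$,
\item $\FF$ acts ergodically on $\sM$,
\item $\sM$ is finite-dimensional or has no finite-dimensional direct summand.
\end{enumerate}
If these conditions hold and $\sM$ is finite, then the Kac type quantum group $\FF_0$ acts ergodically on $\sM$.
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Corollary \ref{bound}. Assume (3). By Theorem \ref{action} it suffices to find an admissible diagram $D$ with $\sM(D)\cong\sM$, which is tracial if $\sM$ is finite. If $\sM$ is finite-dimensional, attach $\sM$ to the root and $\CC$ to all further vertices.

Suppose now that $\sM$ has no finite-dimensional summand. Its finite type $\mathrm{I}$ part, if present, has diffuse center. It is therefore of the form $\prod_{k\in S}M_k(\CC)\tens\Linf[0,1]$. By (b), its type $\mathrm{II}_1$ part is a finite direct sum of algebras isomorphic to $\sR$, $\prod_\NN\sR$ or $\sR\vtens\Linf[0,1]$. Hence $\sM=\sN_1\oplus\dots\oplus\sN_J$, where at most one summand is properly infinite, and the others are listed in Proposition \ref{finite} for a single set $S$ (take $S=\{1\}$ if there is no finite type $\mathrm{I}$ part).

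Choose multiples $l_n$ of $10k_n$ so large that Proposition \ref{infinite} applies to the properly infinite summand, if there is one, with $\lambda_n=l_n^2$. We obtain admissible diagrams $D_1,\dots,D_J$ with the same indices $(\lambda_n)$ and with $\sM(D_j)\cong\sN_j$. Join a new root to the root of each $D_j$ by one edge of weight $1/J$. The resulting diagram $D$ is admissible, with indices $J,\lambda_1,\lambda_2,\dots$, and $\sM(D)\cong\sM$. If $\sM$ is finite, then all the $D_j$ are tracial, and so is $D$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Orbits on direct sums of factors}

We can now settle the problem left open in \cite{DKSS}.

\begin{theorem}\label{orbits}
Let $(\sM_i)_{i\in\Ind}$ be a non-empty family of injective factors with separable preduals. The following are equivalent:
\begin{enumerate}
\item some compact quantum group acts on $\prod_{i\in\Ind}\sM_i$ with a single orbit,
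\item $\FF$ acts ergodically on $\prod_{i\in\Ind}\sM_i$,
\item either $\Ind$ is finite and every $\sM_i$ is finite-dimensional, or $\Ind$ is at most countable and every $\sM_i$ is infinite-dimensional.
\end{enumerate}
In particular, a compact quantum group acting on a direct sum of factors can have an infinite orbit.
\end{theorem}

\begin{proof}
Corollary \ref{finiteorbit} shows that (1) implies (3). Under (3) the direct sum is injective and has separable predual, so Theorem \ref{main} gives (2). An ergodic action has one orbit, so (2) implies (1).
\end{proof}

\begin{remark}
Infinite orbits already occur for type $\mathrm{I}$ factors, on $\prod_\NN\B(\ell^2)$. There is also an ergodic action on $\sR\oplus\B(\ell^2)$. Thus \cite[Proposition 4.7]{DKSS}, which excludes an orbit consisting of a finite and an infinite factor for quantum groups of Kac type, fails without the Kac assumption.

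Tensoring an action with the trivial action on any factor $\sN$ does not change the orbits. Starting from $\prod_\NN\B(\ell^2)$ or $\prod_\NN\sR$, we see that $\prod_\NN\sN$ carries an action with one orbit whenever $\sN$ is properly infinite or $\sN\cong\sN\vtens\sR$. Here $\sN$ need not be injective.
\end{remark}

Finiteness of orbits is not restored by passing to compact matrix quantum groups. The following example is independent of the previous sections.

\begin{proposition}
There is a coamenable compact matrix quantum group of Kac type which acts ergodically on $\prod_\NN\sR$.
\end{proposition}

\begin{proof}
For $k\geq2$ let $G_k$ be the affine group of the field with $q=2^k$ elements. Its group algebra is $\CC^{q-1}\oplus M_{q-1}(\CC)$, and the unit of the last summand has canonical trace $1-2^{-k}$. Put $\Gamma_0=\bigoplus_kG_k$, so that $L(\Gamma_0)=\bigotimes_k\CC[G_k]$.

Consider the sequences $\pi=(\pi_k)$ of classes of irreducible representations of the $G_k$ such that $\dim\pi_k=2^k-1$ for all large $k$. They form a countably infinite set. The product $z_\pi$ of the corresponding central projections has positive trace, and
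\[
z_\pi L(\Gamma_0)\cong\bigotimes_kM_{\dim\pi_k}(\CC)\cong\sR.
\]
Since $\sum_k2^{-k}<\infty$, the Borel--Cantelli lemma gives $\sum_\pi z_\pi=\I$. Hence $L(\Gamma_0)\cong\prod_\NN\sR$.

Every countable solvable group embeds in a solvable group with two generators (\cite{NN}). Let $\Gamma$ be such a group containing $\Gamma_0$. Its dual $\widehat\Gamma$ is a coamenable compact matrix quantum group of Kac type. The coproduct $u_g\mapsto u_g\tens u_g$ of $L(\Gamma)$ restricts to an ergodic action of $\widehat\Gamma$ on $L(\Gamma_0)$.
\end{proof}

\subsection{Non-injective algebras}

The injectivity assumption cannot be deleted from Theorem \ref{main} or from Theorem \ref{orbits}. Connes constructed a type $\mathrm{III}_1$ factor $\sQ$ with separable predual on which no faithful normal state is almost periodic, that is, has diagonalizable modular operator (\cite{Con74}).

\begin{proposition}
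No compact quantum group acts ergodically on an algebra having $\sQ$ as a direct summand. No compact quantum group acts on $\sQ\oplus\B(\ell^2)$ with a single orbit.
\end{proposition}

\begin{proof}
The spectral subspaces of an ergodic action are finite-dimensional (\cite{Boc}). They are mutually orthogonal for the invariant state, are permuted by the involution, and span a $\sigma$-weakly dense $*$-subalgebra. So the invariant state is almost periodic, and so is its normalized restriction to any direct summand. This proves the first claim.

Suppose that $\alpha$ is an action on $\sM=\sQ\oplus\B(\ell^2)$ with one orbit, and let $z$ be the unit of $\B(\ell^2)$. By Lemma \ref{hull}, $\sM^\alpha$ embeds in both summands, and $E(z)$ is a central element of $\sM^\alpha$ with support $\I$. For positive $x\in z\sM$ we have $E(x)\leq\|x\|E(z)$. Hence $x\mapsto zE(z)^{-1}E(x)$ is a well defined normal conditional expectation of $\B(\ell^2)$ onto $z\sM^\alpha$. The range of such an expectation is atomic (\cite{Tom}), so $\sM^\alpha$ has a minimal projection $p$. The action on $p\sM p$ is ergodic. This algebra has a non-zero corner of $\sQ$ as a direct summand, and that corner is isomorphic to $\sQ$ because $\sQ$ is of type $\mathrm{III}$. This contradicts the first claim.
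\end{proof}

We do not know which non-injective von Neumann algebras admit ergodic actions, nor whether $\FF$ in Theorem \ref{main} can be replaced by a compact matrix quantum group.

\end{document}
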